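# The wide partition and Latin tableau conjectures hold fractionally and asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** When does a graph have disjoint matchings $M_1,M_2,\dots$ such that, for every $k$, the first $k$ cover as many edges as any $k$ matchings can? The Latin Tableau Conjecture says that every Ferrers graph does. The related Wide Partition Conjecture extends Rota's basis conjecture from squares to Young diagrams. We prove the fractional and asymptotic forms of both conjectures, for all diagrams and all matroids. We also prove the Latin Tableau Conjecture exactly for every diagram whose boundary steps are long enough, and hence for all large dilations of any diagram. The main tool is an existence criterion for three-way tables with prescribed reverse regular margins. The exact conjectures remain open in general.

## 1. Introduction

Let $\nu_k(G)$ be the largest number of edges of $G$ covered by $k$ matchings. These optima need not be attainable simultaneously. Mkrtchyan, Musoyan and Tserunyan [MMT] showed that some optimal pair of matchings contains a matching of size at least $\frac45\nu_1$. Tserunyan [T] characterized the graphs for which this is tight. They are spanned by copies of one tree, the *spanner*, in which no optimal pair contains a maximum matching. Disjoint spanners show that a linear loss can be unavoidable, even in forests.

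We study the conjecture that Ferrers graphs have no such obstruction for any number of matchings.

### The conjectures

Identify a partition $\lambda$ of $N$ with its diagram $\{(x,y):1\le y\le\lambda_x\}$, and let $\lambda'$ be its conjugate. The *Ferrers graph* has the rows and columns as vertices and the cells as edges. Write $\nu_k$ for its matching parameters, and let $e(i,j)$ count the cells with $x>i$ and $y>j$. Then [CT, Theorem 1]

$$\nu_k=\min_{i,j\ge0}\bigl(k(i+j)+e(i,j)\bigr). \tag{1}$$

Hence $\delta_k=\nu_k-\nu_{k-1}$ defines a partition $\delta=\delta(\lambda)$ of $N$.

A *Latin tableau of shape $\lambda$ and type $\mu$* is a filling of $\lambda$ in which symbol $z$ occurs $\mu_z$ times, never twice in a row or column. It can exist only if $\mu\preceq\delta$ in the dominance order.

**Latin Tableau Conjecture** ([CFGV], [CT]). *Such a tableau exists whenever $\mu\preceq\delta(\lambda)$.*

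The case $\mu=\delta$ says that all the $\nu_k$ are attained simultaneously. It implies the other cases [CT, Proposition 2]. The spanner is the example used in [CT] to show that this fails for general bipartite graphs.

A partition is *wide* if every partition formed from a subset of its parts dominates its own conjugate.

**Wide Partition Conjecture** (Chow and Taylor, see [CFGV]). *Let $\lambda$ be wide, and let $I_1,I_2,\dots$ be independent sets of a matroid with $|I_x|=\lambda_x$. Then the elements of each $I_x$ can be arranged in row $x$ so that every column is independent.*

Using parallel copies, we always assume that the $I_x$ partition the ground set. For square $\lambda$ this is Rota's basis conjecture. The *free case* asks that row $x$ contain $1,\dots,\lambda_x$, with no repetition in a column. This is a Latin tableau of type $\lambda'$.

### Previous results

- For the Latin Tableau Conjecture, Chow and Tiefenbruck [CT] proved that $\nu_1,\dots,\nu_4$ can be attained simultaneously. They also checked all diagrams inside a $12\times12$ square.
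- The free Wide Partition Conjecture is known for two distinct part sizes [CFGV], for three [AKW], and for several special families [D+]. Aharoni, Berger, Guo and Kotlar [ABGK] proved a weaker dual statement, about integral covers, for all wide diagrams.
- For general matroids, Pokrovskiy [P] proved that all but $o(N)$ cells of a *square* can be filled. Montgomery and Sauermann [MS] obtained stronger asymptotic results for squares.

To my knowledge, neither conjecture was known fractionally or asymptotically for general diagrams, even in the free case.

### New results

A *table* is a nonnegative array $\pi(x,y,z)$. A *line* is a set of its cells obtained by fixing two coordinates. The line sums form the *margins* $\pi_{12},\pi_{13},\pi_{23}$.

A *fractional partial Latin square* is a table with all line sums at most 1. If it is integral, it is a *partial Latin square*. Its row, column and symbol *degrees* are the sums obtained by fixing one coordinate. It is a *fractional Latin tableau* of shape $\lambda$ and type $\mu$ if $\pi_{12}$ is the indicator of $\lambda$ and the symbol degrees are $\mu$.

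**Theorem 1 (fractional forms).**

**(a)** *If $\mu\preceq\delta(\lambda)$, there is a fractional Latin tableau of shape $\lambda$ and type $\mu$.*

**(b)** *In the setting of the Wide Partition Conjecture, there is a random arrangement of the rows such that the expected incidence vector of each column lies in the independence polytope of the matroid.*

Part (a) implies the main theorem of [ABGK] by weak linear programming duality.

**Theorem 2 (asymptotic forms).** *Let $\lambda$ have $N\ge2$ cells. The implied constants below are absolute.*

**(a)** *If $\mu\preceq\delta(\lambda)$, all but $O((N\log N)^{2/3})$ cells can be filled, without repetition in rows or columns, using each symbol $z$ at most $\mu_z$ times. In particular, every Ferrers graph has disjoint matchings with*

$$|M_1|+\dots+|M_k|\ge\nu_k-O\bigl((N\log N)^{2/3}\bigr)\quad\text{for all }k.$$

**(b)** *In the setting of the Wide Partition Conjecture, all but $O(N^{16/17})$ elements can be placed in distinct cells of their rows so that every column is independent.*

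Part (b) extends Pokrovskiy's theorem from squares to all wide diagrams.

**Theorem 3 (exact forms).** *Let $\lambda$ have $m$ distinct parts, and put $n=\max(\lambda_1,\lambda_1')$. Suppose that every part of $\lambda$ and of $\lambda'$ has multiplicity at least $b$.*

**(a)** *If $b\ge49\,mn^{2/3}$, and in particular if $b\ge7n^{5/6}$, the Latin Tableau Conjecture holds for $\lambda$ and every $\mu$.*

**(b)** *If $b\ge16\sqrt{mn}$, and in particular if $b\ge7n^{2/3}$, the free Wide Partition Conjecture holds for $\lambda$.*

For example, take any diagram inside an $n\times n$ square and replace each cell by a $t\times t$ block. The Latin Tableau Conjecture holds for the result whenever $t\ge7^6n^5$.

## 2. Tables with reverse regular margins

A nonnegative function $F$ on a product of chains is *reverse regular* (RR) [KR] if

$$F(u\wedge v)F(u\vee v)\le F(u)F(v)\quad\text{for all }u,v.$$

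For a matrix, this says that all $2\times2$ minors are nonpositive. Call a nonnegative matrix TP if all its $2\times2$ minors are nonnegative. We use two standard facts.

- **(F1)** The matrix product of two RR matrices is TP. The product of an RR matrix and a TP matrix, in either order, is RR. Both follow from the Cauchy–Binet formula.
- **(F2)** In a positive RR matrix, the fraction of the sum of row $x$ lying in columns $\le j$ is nondecreasing in $x$. In a positive TP matrix it is nonincreasing. To see this, sum the minors over column pairs $y\le j<y'$.

Let $X,Y,Z$ be finite intervals of integers. Let $P_{12},P_{13},P_{23}$ be nonnegative matrices on $X\times Y$, $X\times Z$, $Y\times Z$. Call them *consistent* if they induce common one-dimensional margins $p_1,p_2,p_3$. Writing $T$ for their total, put

$$\begin{aligned}D(i,j,k)={}&T-p_1(\le i)-p_2(\le j)-p_3(\le k)\\&+P_{12}(\le i,\le j)+P_{13}(\le i,\le k)+P_{23}(\le j,\le k),\end{aligned}$$

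where an argument $\le i$ denotes summation over that range. If a table $\pi$ has these margins, inclusion–exclusion gives

$$D(i,j,k)=\pi(\le i,\le j,\le k)+\pi(>i,>j,>k). \tag{2}$$

So $D\ge0$ is necessary for such a table to exist. This condition and the opposite-order coupling in Step 2 below are classical; see [DA]. For general margins the condition is far from sufficient, since the existence problem encodes arbitrary linear programs [DO].

**Theorem 4.** *Consistent RR matrices $P_{12},P_{13},P_{23}$ are the margins of a table if and only if $D(i,j,k)\ge0$ for all integers $i,j,k$. The table can then be chosen RR.*

*Proof.* Assume $D\ge0$. The case $T=0$ is trivial, so normalize to $T=1$.

**Step 1: reduction to positive margins.** For $0<\varepsilon<1$, define on each axis the stochastic matrix $K$ whose row $x$ is proportional to $(\varepsilon^{(x-x')^2})_{x'}$. It is positive and TP, and it tends to the identity as $\varepsilon\to0$. The matrices $K^{\mathsf T}P_{ab}K$ are positive and consistent, and they are RR by (F1).

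The expression for $D$ is affine in each of the three indicators $1_{\le i},1_{\le j},1_{\le k}$. Passing to the new margins replaces $1_{\le i}$ by the function $x\mapsto K(x,\le i)$, and similarly on the other axes. This function takes values in $[0,1]$ and is nonincreasing by (F2). It is therefore a convex combination of indicators of initial segments, so the new margins also satisfy $D\ge0$.

A limit of RR tables is RR. By compactness, it suffices to treat positive margins.

**Step 2: a dual inequality.** For positive matrices $A,B,C$ on $X\times Y$, $X\times Z$, $Y\times Z$, put

$$\Psi(A,B,C)=\langle P_{12},\log A\rangle+\langle P_{13},\log B\rangle+\langle P_{23},\log C\rangle,$$

with logarithms taken entrywise. We claim:

$$\text{if $C$ is RR and }A(x,y)B(x,z)C(y,z)\le1\text{ everywhere, then }\Psi\le0. \tag{3}$$

For each $x$, divide $[0,p_1(x)]$ from left to right into intervals of lengths $P_{12}(x,y)$. Divide it also from right to left into intervals of lengths $P_{13}(x,z)$. Let $\gamma(x,y,z)$ be the length of the overlap of intervals $y$ and $z$. Then $\gamma_{12}=P_{12}$ and $\gamma_{13}=P_{13}$. The third margin $Q=\gamma_{23}$ satisfies

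$$Q(\le j,\le k)=\sum_x\bigl(P_{12}(x,\le j)+P_{13}(x,\le k)-p_1(x)\bigr)_+ .$$

By (F2), the expression in parentheses, divided by $p_1(x)$, is nondecreasing in $x$. So the positive terms are those with $x>i$, for some $i=i(j,k)$. Summing them gives

$$Q(\le j,\le k)=P_{23}(\le j,\le k)-D(i,j,k).$$

Thus $G(j,k):=(P_{23}-Q)(\le j,\le k)$ is nonnegative. The matrices $P_{23}$ and $Q$ have the same row and column sums. With $h=\log C$, summation by parts therefore gives

$$\langle P_{23}-Q,h\rangle=\sum_{\substack{j<\max Y\\k<\max Z}}G(j,k)\bigl(h(j,k)+h(j{+}1,k{+}1)-h(j{+}1,k)-h(j,k{+}1)\bigr).$$

This is nonpositive because $C$ is RR. Hence

$$\Psi\le\sum_{x,y,z}\gamma(x,y,z)\log\bigl(A(x,y)B(x,z)C(y,z)\bigr)\le0,$$

which proves (3).

**Step 3: iterative proportional fitting preserves RR.** Start with positive constant matrices $A,B,C$ such that

$$\pi(x,y,z)=A(x,y)B(x,z)C(y,z)$$

has total 1. Apply the following updates cyclically, using matrix products and entrywise division:

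$$A\leftarrow\frac{P_{12}}{BC^{\mathsf T}},\qquad B\leftarrow\frac{P_{13}}{AC},\qquad C\leftarrow\frac{P_{23}}{A^{\mathsf T}B}.$$

If $A,B,C$ are RR, each denominator is TP by (F1). An RR matrix divided entrywise by a positive TP matrix is RR. So $A,B,C$ remain positive and RR, and consequently so does $\pi$.

Each update makes one margin of $\pi$ correct. In particular $\pi$ always has total 1, and (3) gives $\Psi\le0$ throughout.

We finish with the usual entropy argument (compare [Cs]). An update of $A$ changes $\pi$ by $\|P_{12}-\pi_{12}\|_1$ in the $\ell_1$ norm. It increases $\Psi$ by

$$\sum P_{12}\log\frac{P_{12}}{\pi_{12}}\ge\tfrac12\|P_{12}-\pi_{12}\|_1^2,$$

by Pinsker's inequality. The same holds for the other updates. Since $\Psi$ is bounded above, the distance between consecutive tables tends to zero. Each margin is correct once in every three steps. Hence every accumulation point is an RR table with all three required margins. ∎

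This yields a fractional three-dimensional Gale–Ryser theorem.

**Corollary 5.** *Let $r,c,s\in\mathbb R_{\ge0}^n$ be nonincreasing, each with sum $N$. Let $R_i,C_j,S_k$ be their partial sums. There is a fractional partial Latin square with degrees $r,c,s$ if and only if*

$$R_i+C_j+S_k\le N+ij+jk+ki\qquad(0\le i,j,k\le n). \tag{4}$$

*Proof.* For necessity, integrate the inequality $a+b+c\le1+ab+bc+ca$, where $a,b,c$ are the indicators of $x\le i$, $y\le j$, $z\le k$.

Assume (4). Taking $(i,j,k)=(1,n,0)$ gives $r_1\le n$, and similarly $c_1,s_1\le n$. Pad the sequences with zeros to length $2n$. Inequality (4) remains valid on this larger range.

On $\{0,\dots,2n\}^2$, put $P_{12}(0,0)=0$ and, for $x,y\ge1$,

$$P_{12}(x,y)=1,\qquad P_{12}(x,0)=2n-r_x,\qquad P_{12}(0,y)=2n-c_y. \tag{5}$$

Define $P_{13}$ from $(r,s)$ and $P_{23}$ from $(c,s)$ in the same way. These matrices are RR because the sequences are nonincreasing. They are consistent, with $p_1(x)=4n-r_x$ for $x\ge1$, $p_1(0)=4n^2-N$, and $T=12n^2-2N$.

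For $0\le i,j,k\le2n$, substitution gives

$$D(i,j,k)=N+ij+jk+ki-R_i-C_j-S_k\ge0.$$

If $i<0$, then $D(i,j,k)=P_{23}(>j,>k)\ge0$, and likewise for the other coordinates. So Theorem 4 provides a table $\pi$ with margins (5).

This table vanishes on cells with two zero coordinates. Therefore, for $x\ge1$,

$$\sum_{y,z\ge1}\pi(x,y,z)=\sum_{y\ge1}P_{12}(x,y)-P_{13}(x,0)=r_x, \tag{6}$$

and similarly for columns and symbols. The restriction of $\pi$ to positive coordinates is the required square. ∎

## 3. Proof of Theorem 1

**Part (a).** Take $(r,c,s)=(\lambda,\lambda',\mu)$. Counting cells, and using (1), gives

$$R_i+C_j\le N-e(i,j)+ij,\qquad S_k\le\nu_k\le k(i+j)+e(i,j).$$

Adding these proves (4), so Corollary 5 applies. It remains to note the following fact.

- **(F3)** A matrix with entries in $[0,1]$, row sums $\lambda$ and column sums $\lambda'$ is the indicator of $\lambda$.

Indeed, row $x$ has mass at most $\min(j,\lambda_x)$ in the first $j$ columns. These bounds sum to $\lambda_1'+\dots+\lambda_j'$, so they are all equalities.

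**Part (b).** First, a wide $\lambda$ satisfies $\lambda'\preceq\delta(\lambda)$. To see this, put $\kappa=(\lambda_{i+1},\lambda_{i+2},\dots)$. Then

$$\sum_{z\le k}\lambda'_z\le ki+\sum_{z\le k}\kappa'_z\le ki+\sum_{x\le k}\kappa_x\le k(i+j)+e(i,j),$$

and (1) applies. By part (a), there is a fractional Latin tableau $\pi$ of type $\lambda'$. Applying (F3) also to $\pi_{13}$ shows that each slice $\pi(x,\cdot,\cdot)$ is a doubly stochastic $\lambda_x\times\lambda_x$ matrix.

Suppose (b) fails. Then a hyperplane separates the convex hull of the arrangements from the product of independence polytopes, one for each column. So there are weights $w_y$ on the ground set with the following property. If placing $e$ in column $y$ costs $w_y(e)$, then every arrangement costs more than

$$W=\sum_y\max\{w_y(J):J\text{ independent}\}.$$

Replacing negative weights by zero preserves this property, so assume $w_y\ge0$.

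Let $h(y,1)\ge h(y,2)\ge\cdots$ be the weights of a greedy maximum-weight basis for $w_y$. Then $W=\sum_{y,z}h(y,z)$. By the augmentation axiom, every independent set of size $z$ contains an element of $w_y$-weight at most $h(y,z)$.

Fix a row $x$ and a permutation $\phi$ of $\{1,\dots,\lambda_x\}$. Visit the columns in decreasing order of $\phi(y)$, giving each its cheapest unused element of $I_x$. When column $y$ is visited, $\phi(y)$ elements remain, and they are independent. So it pays at most $h(y,\phi(y))$.

By Birkhoff's theorem, row $x$ therefore has an arrangement of cost at most $\sum_{y,z}\pi(x,y,z)h(y,z)$. Summing over $x$ and using $\pi_{23}\le1$ gives an arrangement of cost at most $W$. This is a contradiction. ∎

## 4. Proof of Theorem 2(a)

The first lemma is a form of Hilton's amalgamation theorem [H], which was applied to wide partitions in [AKW].

**Lemma 6.** *Group the rows, columns and symbols into blocks of sizes $w_1(x),w_2(y),w_3(z)$. Let $\omega$ be an integer table indexed by blocks. Suppose that $\omega_{12}(x,y)\le w_1(x)w_2(y)$, and likewise for the other margins. Then there is a partial Latin square with block sums $\omega$ in which degrees within each block differ by at most one.*

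*Proof.* For a row block $x$, form the bipartite multigraph with $\omega(x,y,z)$ edges between $y$ and $z$. Split each $y$ into $w_2(y)$ vertices and each $z$ into $w_3(z)$ vertices, all of degree at most $w_1(x)$.

By König's theorem, the edges split into $w_1(x)$ matchings. Exchanges along alternating paths make their sizes differ by at most one. Give one matching to each row of the block, and undo the vertex splitting.

The resulting table satisfies the same hypotheses, with block $x$ replaced by singletons. Repeat for every block on each axis. ∎

**Lemma 7.** *Let $\pi$ be a table with $\Lambda$ lines. There are an integer table $\omega\ge\lfloor\pi\rfloor$ and a table $\sigma$ of total at most $\Lambda$ such that $\omega+\sigma$ has the margins of $\pi$.*

*Proof.* Let $\tau$ be a vertex of the polytope of tables with the margins of $\pi-\lfloor\pi\rfloor$. It has at most $\Lambda$ nonzero entries. Take $\omega=\lfloor\pi\rfloor+\lfloor\tau\rfloor$ and $\sigma=\tau-\lfloor\tau\rfloor$. ∎

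Now let $0<\varepsilon\le1$. Classify the parts of $\lambda$ by the intervals $[(1+\varepsilon)^t,(1+\varepsilon)^{t+1})$, and replace each part by the smallest part in its class. This gives a diagram $\lambda^-\subseteq\lambda$ with $O(\varepsilon^{-1}\log N)$ distinct parts and at least $(1-\varepsilon)N$ cells. Define $\mu^-$ similarly.

Take the fractional tableau from Theorem 1(a). Delete its mass outside $\lambda^-$, and multiply the entries with symbol $z$ by $\mu_z^-/\mu_z$. At most $2\varepsilon N$ mass is lost.

Group rows, columns and symbols by equal parts of $\lambda^-$, $(\lambda^-)'$ and $\mu^-$, respectively, and sum the table over blocks. The block table has $O(\varepsilon^{-2}\log^2N)$ lines. Apply Lemma 7, discard $\sigma$, and apply Lemma 6 to $\omega$.

The resulting partial Latin square lies inside $\lambda^-$, because the row–column margins outside $\lambda^-$ vanish. In the block of a symbol $z$, the degrees average at most the integer $\mu_z^-$ and differ by at most one. So $z$ is used at most $\mu_z^-$ times.

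The number of empty cells of $\lambda$ is $O(\varepsilon N+\varepsilon^{-2}\log^2N)$. Take $\varepsilon=N^{-1/3}(\log N)^{2/3}$. The statement about matchings is the case $\mu=\delta$. ∎

## 5. Exact rounding and the proof of Theorem 3

We now round without any loss, even when many of the inequalities (4) are tight. This uses the fact that the table in Theorem 4 is itself RR.

**Proposition 8.** *Let $r,c,s$ be partitions of $N\ge1$, with at most $n$ parts each, satisfying (4). Let $m_1,m_2,m_3$ be their numbers of distinct parts, and $b_1,b_2,b_3$ their least part multiplicities. Let $g$ be the least difference between two distinct members of $\{0,r_1,r_2,\dots\}$ or of $\{0,c_1,c_2,\dots\}$. Put*

$$\Lambda=\sum_{1\le a<a'\le3}(m_a+2)(m_{a'}+2).$$

*If $g\,b_1b_2b_3\ge2^{11}n^2\Lambda$, there is a partial Latin square with degrees $r,c,s$.*

*Proof.* In the margins (5), merge positive indices of equal degree into blocks by adding their entries. Axis $a$ now has indices $0,1,\dots,m_a+1$, the last being the block of degree zero. Merging consecutive indices preserves consistency, RR and $D\ge0$. Theorem 4 gives an RR table $\pi$ with these merged margins, which we still call $P$.

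It suffices to find an integer table with margins $P$. By the calculation (6), its restriction to positive coordinates has the correct total degree in every block. Lemma 6 then gives the exact degrees.

**Heavy cells.** For $t\ge1$, let $w_a(t)$ be the size of block $t$ on axis $a$. Put $w_a(0)=2n$. The weights on axis $a$ are at least $b_a$ and sum to $4n$. The density

$$\rho(v)=\frac{\pi(v)}{w_1(v_1)w_2(v_2)w_3(v_3)}$$

is RR.

Call a line *null* if both its fixed coordinates are zero. Such a line has no mass. By (5), every other line, in direction $a$ say, satisfies

$$\tfrac12\le\sum_{v\text{ on the line}}w_a(v_a)\rho(v)\le1. \tag{7}$$

Call a cell *heavy* if $\rho(v)\ge\rho_0:=g/(32n^2)$. Call a set of cells *light* if it contains no heavy cell. Since $g\le n$, (7) shows that every light line is null.

Order cells coordinatewise, and write $e_1,e_2,e_3$ for the unit vectors.

**Claim 1.** *If $u\le v\le u'$ and $u,u'$ are heavy, then $\pi(v)\ge4\Lambda$.*

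Let $\theta_a^+(v)$ be the sum in (7) over the cells $\ge v$ on the line through $v$ in direction $a$. Define $\theta_a^-(v)$ using the cells $\le v$.

If $p\le q$ are cells with $p_a=q_a$, then RR gives

$$\rho(p)\rho(q+te_a)\le\rho(q)\rho(p+te_a)\qquad(t\ge0).$$

Summing with weights and using (7), we obtain

$$\rho(p)\,\theta_a^+(q)\le\rho(q). \tag{8}$$

The heavy cell $u$ has at most one zero coordinate, so the same is true of $v$. Thus $\theta_a^+(v)+\theta_a^-(v)\ge\frac12$ for each $a$. Hence there are two directions and a common sign for which $\theta(v)\ge\frac14$.

Suppose $\theta_1^+(v),\theta_3^+(v)\ge\frac14$. Put $p=(u_1,v_2,v_3)$. Then $\theta_1^+(p)\ge\theta_1^+(v)$, and two applications of (8) give

$$\rho(v)\ge\rho(p)/4\ge\rho(u)/16.$$

Other pairs of directions are treated in the same way. For the minus sign, reverse all three orders and use $u'$. In every case

$$\pi(v)\ge b_1b_2b_3\,\rho_0/16\ge4\Lambda,$$

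which proves Claim 1.

**Cuts.** A *cut* is an integer vector $q$ with $-1\le q_a\le m_a+1$ for all $a$. It is *interior* if $0\le q_a\le m_a$ for all $a$. Define the sets of cells

$$O^-(q)=\{v:v_a\le q_a\text{ for all }a\},\qquad O^+(q)=\{v:v_a>q_a\text{ for all }a\}.$$

An interior cut $q$ is *$a$-low* if $O^-(q+e_a)$ is light, and *$a$-high* if $O^+(q-e_a)$ is light. It is *low* or *high* if the respective condition holds for some $a$. Non-interior cuts are neither low nor high.

**Claim 2.** *If $q$ is $a$-low and $a'$-high, then $a=a'=3$.*

Suppose $a\ne a'$. The line with $v_a=q_a+1$ and $v_{a'}=q_{a'}$ is not null. But it lies in the light set $O^-(q+e_a)\cup O^+(q-e_{a'})$, a contradiction.

Suppose $a=a'=1$; the case $a=a'=2$ is symmetric. For $x\in\{q_1,q_1+1\}$, the sets

$$V_x^-=\{(x,y,z):y\le q_2,\ z\le q_3\},\qquad V_x^+=\{(x,y,z):y>q_2,\ z>q_3\}$$

are light.

The line with $(y,z)=(m_2+1,m_3+1)$ has all its mass at $x=0$, because these two blocks have degree zero. That cell has density $1/(2n)$ and is heavy. Hence $q_1\ge1$.

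Let $\bar r_x$ be the common degree of the rows in block $x$, and put $J=\sum_{y=1}^{q_2}w_2(y)+\sum_{z=1}^{q_3}w_3(z)$. By (5),

$$\pi(V_x^+)-\pi(V_x^-)=p_1(x)-P_{12}(x,\le q_2)-P_{13}(x,\le q_3)=w_1(x)(\bar r_x-J).$$

By lightness, the left side has absolute value less than $w_1(x)(4n)^2\rho_0=w_1(x)g/2$. So $\bar r_{q_1}$ and $\bar r_{q_1+1}$ differ by less than $g$. This contradiction proves Claim 2.

**Rounding.** Apply Lemma 7 to $\pi$, obtaining $\omega$ and $\sigma$. The margins of $\sigma$ are integers. Put

$$H(q)=\sigma(O^-(q)),\qquad K(q)=\sigma(O^+(q)),\qquad d=H+K.$$

By (2), $d$ is integer-valued and is a sum of functions of at most two coordinates. Also $0\le d\le\Lambda$. Define

$$(H'(q),K'(q))=\begin{cases}(0,\ d(q))&\text{if $q$ is low but not high},\\(d(q),\ 0)&\text{if $q$ is high but not low},\\(\lfloor H(q)\rfloor,\ \lceil K(q)\rceil)&\text{otherwise.}\end{cases}$$

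Then $H'+K'=d$. At a non-interior cut, one of $O^-(q),O^+(q)$ is empty, so $(H',K')=(H,K)$ there.

For a cell $v$, write $v^-=v-(1,1,1)$ and define

$$\sigma'(v)=\sum_{\eta\in\{0,1\}^3}(-1)^{|\eta|}H'(v-\eta)=\sum_{\eta\in\{0,1\}^3}(-1)^{|\eta|}K'(v^-+\eta). \tag{9}$$

The two sums agree because the third mixed difference of $d$ vanishes. The integer array $\sigma'$ has cumulative sums $H'$. Its margins are determined by the values of $H'$ at non-interior cuts, so they equal the margins of $\sigma$.

It remains to show that $\omega(v)+\sigma'(v)\ge0$ for each cell $v$.

*Case 1: there are heavy cells both $\le v$ and $\ge v$.* Claim 1 gives $\omega(v)\ge4\Lambda$, while (9) gives $\sigma'(v)\ge-4\Lambda$.

*Case 2: $O^-(v)$ is light.* Consider $q=v-\eta$ with $\eta\ne0$.

If $q$ is not interior, then $O^-(q)$ is empty or a union of whole lines. These lines are light, hence null, so $H'(q)=H(q)=0$.

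If $q$ is interior, it is $a$-low whenever $\eta_a=1$. So $H'(q)=0$ unless $q$ is also high. By Claim 2, this exception requires that $q=v-e_3$ and that $q$ be $3$-high.

If the exception does not occur, then $\sigma'(v)=H'(v)\ge0$. If it occurs, then $O^+(q)\subseteq O^+(q-e_3)$ is light. So $v$, viewed as a cut, is high or non-interior, and

$$\sigma'(v)=H'(v)-H'(q)\ge\lfloor H(v)\rfloor-\lfloor H(q)\rfloor\ge0.$$

*Case 3: $O^+(v^-)$ is light.* Use the second sum in (9). The same argument, with low and high exchanged, shows that all terms with $\eta\ne0$ vanish, except possibly when $q=v^-+e_3$ is both $3$-high and $3$-low. Without this exception, $\sigma'(v)=K'(v^-)\ge0$. With it, $v^-$ is low or non-interior, and

$$\sigma'(v)\ge\lceil K(v^-)\rceil-\lceil K(q)\rceil\ge0.$$

Thus $\omega+\sigma'$ is the required integer table. ∎

**Proof of Theorem 3.** Take $r=\lambda$ and $c=\lambda'$, so that $m_1=m_2=m$. The gaps between consecutive distinct parts of a partition, including the final gap to zero, are the multiplicities of its conjugate. Hence $g,b_1,b_2\ge b$.

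For (a), take $s=\delta$. It has at most $n$ parts by König's theorem, and (4) was verified in Section 3.

For fixed $j$ and $k$, the expression in (1) is affine in $i$ along each run of equal rows. The same holds for $j$ and columns. So it suffices to minimize over $m+1$ values of $i$ and $m+1$ values of $j$. Thus $\nu_k$ is the minimum of at most $(m+1)^2$ affine functions of $k$.

Each $\delta_k$ is one of their slopes, unless the interval $(k-1,k)$ contains a breakpoint. So $\delta_k$ takes at most $2(m+1)^2-1$ values, including zero. Hence $m_3+2\le2(m+1)^2$ and

$$\Lambda\le(m+2)^2+4(m+2)(m+1)^2\le57m^3.$$

Since $b_3\ge1$ and $49^3\ge2^{11}\cdot57$, Proposition 8 applies. By (F3), the resulting square is a Latin tableau of shape $\lambda$ and type $\delta$. As noted in the introduction, this gives every type $\mu\preceq\delta$.

For (b), let $\lambda$ be wide and take $s=\lambda'$. Again (4) holds by Section 3. Now $b_3\ge b$ and $\Lambda\le27m^2$. Since $16^4\ge2^{11}\cdot27$, Proposition 8 applies. By (F3), row $x$ occupies columns $1,\dots,\lambda_x$ and contains symbols $1,\dots,\lambda_x$.

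The conditions stated in terms of $n$ alone follow from $mb\le n$. ∎

## 6. Proof of Theorem 2(b)

We use the following special case of the rounding theorem of Chekuri, Vondrák and Zenklusen [CVZ].

> Let $0<\varepsilon\le\frac12$, and let $p$ lie in the independence polytopes of two matroids on the same ground set. There is a random common independent set $R$ with $\Pr(e\in R)=(1-\varepsilon)p(e)$ for all $e$. Moreover, for every set $S$ and every $0\le\kappa\le\mathbb E|R\cap S|$,
> $$\Pr\bigl(|R\cap S|\le(1-\varepsilon)\kappa\bigr)\le e^{-\varepsilon^3\kappa/20}. \tag{10}$$

Consider two loopless matroids on the same $N\ge2$ elements. Call a set $U$ *$d$-sparse* if $|U\cap F|\le dk$ for every $k$ and every flat $F$ of rank $k$ in either matroid. Each matroid has at most $N^k$ flats of rank $k$.

The idea of repeatedly removing sets sampled by [CVZ] comes from work on matroid-intersection colouring [AMPSZ]. We prove the version we need.

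**Lemma 9.** *Let $0<\varepsilon\le\frac1{10}$, let $d\ge300\varepsilon^{-6}\log N$, and put $t=\lfloor\varepsilon d\rfloor$. Every $d$-sparse set $U$ contains $t$ common independent sets whose removal leaves a $(d-(1-4\varepsilon)t)$-sparse set.*

*Proof.* The vector $1_U/d$ lies in both independence polytopes. Draw $R_1,\dots,R_t$ independently by applying the rounding theorem to it.

Fix a flat $F$ of rank $k\ge1$ in either matroid, and put

$$S_i=(U\cap F)\setminus(R_1\cup\dots\cup R_{i-1}).$$

Let $\xi_i=|R_i\cap S_i|$ if $|S_i|\ge(1-\varepsilon)dk$, and let $\xi_i=k$ otherwise. Then $0\le\xi_i\le k$, and the mean of $\xi_i$ given the past is at least $(1-2\varepsilon)k$.

If $\sum_i\xi_i\ge(1-4\varepsilon)kt$, then

$$|S_{t+1}|\le\max\bigl\{(1-\varepsilon)dk,\ dk-(1-4\varepsilon)kt\bigr\}=(d-(1-4\varepsilon)t)k,$$

as required. We bound the probability of the opposite event in two ways.

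First, the variables $1-\xi_i/k$ lie in $[0,1]$ and have conditional means at most $2\varepsilon$. The Chernoff bound, which remains valid for conditional means, gives failure probability at most $e^{-2\varepsilon t/3}$.

Second, by (10), the event $\xi_i<(1-3\varepsilon)k$ has conditional probability at most $e^{-\varepsilon^3k/25}$. Failure requires this event for at least $\varepsilon t$ indices. So its probability is at most $2^te^{-\varepsilon^4kt/25}$.

Use the first bound if $k<50\varepsilon^{-4}$, and the second otherwise. In both cases the failure probability is at most

$$e^{-\varepsilon^5kt/75}\le N^{-3k}.$$

Since $2\sum_{k\ge1}N^kN^{-3k}<1$, some outcome works for all flats. ∎

Now consider an instance of the Wide Partition Conjecture. We may assume that $N$ is large. Put

$$\varepsilon=N^{-1/17},\qquad\beta=\lceil300\varepsilon^{-7}\log N\rceil.$$

We use the given matroid together with the partition matroid that allows one element from each $I_x$. Theorem 1(b) gives expected column vectors $p_y$ lying in both independence polytopes. They satisfy $\sum_yp_y(e)=1$ for each element $e$, and $p_y$ vanishes on $I_x$ when $y>\lambda_x$.

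Divide the positive integers, viewed as columns, into consecutive blocks of length $\beta$. Independently assign each element $e$ to block $Y$ with probability $\sum_{y\in Y}p_y(e)$. Let $U_Y$ be the set assigned to $Y$.

For a flat $F$ of rank $k$, we have $\mathbb E|U_Y\cap F|\le\beta k$. By Chernoff's bound,

$$\Pr\bigl(|U_Y\cap F|>(1+\varepsilon)\beta k\bigr)\le e^{-\varepsilon^2\beta k/3}\le N^{-4k}.$$

At most $N$ blocks can receive elements. By a union bound, we can fix an assignment in which every $U_Y$ is $(1+\varepsilon)\beta$-sparse.

We now discard elements in three steps. Let $\ell$ be the number of rows of $\lambda$.

1. Discard each element of $I_x$ whose block is not contained in $\{1,\dots,\lambda_x\}$. This affects at most one block per row, so it loses at most $2\beta\ell$ elements.

2. In each block, apply Lemma 9 repeatedly until the sparsity parameter falls below $\varepsilon\beta$. This extracts at most $(1+\varepsilon)\beta/(1-4\varepsilon)$ common independent sets, which we make disjoint by passing to subsets. Discard the remainder. It has at most $\varepsilon\beta$ elements from each row that spans the block, so the total loss is at most $\varepsilon N$.

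3. In each block, keep the $\beta$ largest extracted sets, or all of them if there are fewer. This loses at most $5\varepsilon N$ elements in total.

Place the sets kept for block $Y$ in distinct columns of $Y$, with each element in its own row. The required cells exist by step 1. No cell receives two elements, and every column is independent.

Finally, wideness applied to rows $x,\dots,\ell$ gives $\lambda_x\ge\ell-x+1$. Hence $\ell\le\sqrt{2N}$, and the total loss is at most

$$2\beta\sqrt{2N}+6\varepsilon N=O(N^{16/17}).\qquad∎$$
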